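\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IR}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cbox}{\operatornamewithlimits{\boxdot}}
\newcommand{\ulim}{\mathrm u\mbox{-}\kern-2pt\varinjlim}
\newcommand{\lclim}{\mathrm{lc}\mbox{-}\kern-2pt\varinjlim}

\title[Non-strict LF-spaces and their duals]{The topological structure of non-strict LF-spaces and their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a complete LF-space is homeomorphic to a strict LF-space or to $Q\times\IR^\infty$ if and only if it is a countable union of closed metrizable subspaces, and that infinite-dimensional barrelled PLS-spaces have exactly five topological types. In particular, the space of real-analytic functions is homeomorphic to the space of distributions.
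\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the problem of classifying locally convex spaces up to homeomorphism, which goes back to Fr\'echet and Banach. We solve it for two standard classes of spaces of analysis: sequentially retractive LF-spaces and barrelled PLS-spaces.

By an {\em LF-space} we mean a Hausdorff locally convex direct limit $\lclim E_n$ of Fr\'echet spaces
$$E_0\subset E_1\subset E_2\subset\cdots$$
with continuous inclusions. It is {\em strict} if the inclusions can be chosen to be topological embeddings. (In \cite{Man}, \cite{Ba} and \cite{BR} the term ``LF-space'' refers to strict ones.) Fr\'echet spaces and the space $\IR^\infty=\lclim\IR^n$ are strict LF-spaces. We write $\II=[0,1]$ and $Q=\II^\w$.

By the theorems of Kadec, Anderson (see \cite{BP}) and Toru\'nczyk \cite{Tor81}, \cite{Tor85}, every Fr\'echet space is homeomorphic to a Hilbert space. Mankiewicz \cite{Man} classified the strict LF-spaces. They are homeomorphic to countable direct sums of Hilbert spaces, and the separable infinite-dimensional ones have the three types $l_2$, $\IR^\infty$ and $l_2\times\IR^\infty$. Dual spaces were treated by Banakh \cite{Ba}.

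\begin{theorem}[Banakh]\label{t:Ba}
\begin{enumerate}
\item An infinite-dimensional locally convex space that is the topological direct limit of a sequence of metrizable compacta is homeomorphic to $\IR^\infty$ or $Q\times\IR^\infty$.
\item The strong dual of an infinite-dimensional nuclear strict LF-space is homeomorphic to one of the spaces
$$l_2,\quad \IR^\infty,\quad Q\times\IR^\infty,\quad l_2\times\IR^\infty,\quad(\IR^\infty)^\w.$$
The space $\mathcal D'$ of distributions has the last type.
\end{enumerate}
\end{theorem}

Strictness allows one to split a limit into a sum of consecutive quotients, and its dual into a product of consecutive kernels. In many spaces of analysis the bonding maps are injective with dense range, so that these quotients and kernels give nothing. The union $\bigcup_{1\le q<p}l_q$ and the space $\mathcal A(\IR)$ of real-analytic functions are typical examples. To our knowledge, the topological type of neither space has been determined in the literature.

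Our first theorem says exactly which complete barrelled spaces have one of Mankiewicz's types or the type $Q\times\IR^\infty$. A {\em disc} is a non-empty absolutely convex set, not necessarily bounded. A space is {\em $\sigma$-metrizable} if it is a countable union of closed metrizable subspaces. Recall that LF-spaces are barrelled.

\begin{theorem}\label{t:LF}
For a complete barrelled space $E$ the following conditions are equivalent:
\begin{enumerate}
\item $E$ is homeomorphic to a strict LF-space or to $Q\times\IR^\infty$;
\item $E$ is homeomorphic to a subset of a strict LF-space;
\item $E$ is the union of an increasing sequence of metrizable discs.
\end{enumerate}
If $E$ is an LF-space, then they are also equivalent to
\begin{enumerate}
\item[(4)] $E$ is $\sigma$-metrizable.
\end{enumerate}
\end{theorem}

An LF-space $\lclim E_n$ is {\em sequentially retractive} if each of its null sequences is a null sequence in some $E_n$.

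\begin{corollary}\label{c:LF}
\begin{enumerate}
\item Every sequentially retractive LF-space is homeomorphic to a strict LF-space or to $Q\times\IR^\infty$.
\item A complete DF-space is homeomorphic to a strict LF-space or to $Q\times\IR^\infty$ if and only if its bounded sets are metrizable.
\end{enumerate}
\end{corollary}

For the strong dual of a Fr\'echet space $F$, the condition in (2) is equivalent to Heinrich's density condition on $F$, see \cite{BB}. So the density condition depends only on the topological type of the dual.

We turn to projective limits. A {\em DFS-space} is a locally convex direct limit of a sequence of Banach spaces with compact inclusions, and a {\em PLS-space} is a projective limit of a sequence of DFS-spaces, see the survey \cite{Do}. The strong dual of every complete direct limit of a sequence of Fr\'echet--Schwartz spaces, strict or not, is a barrelled PLS-space. Our second theorem shows that Banakh's list covers this whole class.

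\begin{theorem}\label{t:PLS}
Every infinite-dimensional barrelled PLS-space $X$ is homeomorphic to exactly one of the spaces
$$l_2,\quad \IR^\infty,\quad Q\times\IR^\infty,\quad l_2\times\IR^\infty,\quad(\IR^\infty)^\w.$$
The last case occurs if and only if $X$ is not an LF-space.
\end{theorem}

\begin{corollary}\label{c:A}
The space $\mathcal A(U)$ of real-analytic functions on a non-empty open set $U\subset\IR^d$, $d\ge1$, and Schwartz's space $\mathcal O_M$ of slowly increasing smooth functions are homeomorphic to $(\IR^\infty)^\w$, and hence to $\mathcal D'$.
\end{corollary}

The linear structure of $\mathcal A(\IR)$ is very different: it has a continuous norm, so it contains no infinite product of non-zero spaces, and it has no Schauder basis \cite{DV}.

On the way to Theorem~\ref{t:PLS} we extend the Bartle--Graves theorem.

\begin{theorem}\label{t:BG}
Every continuous linear surjection between barrelled PLS-spaces has a continuous right inverse.
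\end{theorem}

Thus for a surjective linear differential or convolution operator on $\mathcal D'(U)$ or $\mathcal A(U)$, solutions can be chosen to depend continuously on the data. A continuous linear choice is often impossible, see \cite{MTV}.

Our results do not classify the LF-spaces that are incomplete or not $\sigma$-metrizable, nor the non-barrelled PLS-spaces.

The proof of Theorem~\ref{t:LF} rests on an idea of Banakh and Repov\v s \cite{BR}: view the space as a direct limit of uniform spaces, and turn it into a small box-product by complementing each term in the next one. We apply this idea to towers of convex sets instead of linear subspaces. Section~\ref{s:udl} recalls their theorem, and Section~\ref{s:comp} constructs the required complements. Sections~\ref{s:sigma} and \ref{s:pfLF} finish the proof of Theorem~\ref{t:LF}. In Section~\ref{s:PLS} we collect known facts on PLS-spaces. In Section~\ref{s:lift} we prove Theorem~\ref{t:BG} and show that each barrelled PLS-space is a topological factor of $(\IR^\infty)^\w$. In Section~\ref{s:factor} we give a condition under which $(\IR^\infty)^\w$ is in turn a factor of the space. Theorem~\ref{t:PLS} is deduced from these results and Theorem~\ref{t:LF} in Section~\ref{s:pfPLS}.

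Locally convex spaces are Hausdorff and are regarded as real spaces. {\em Maps} are continuous and {\em operators} are linear maps. The linear span of a disc $B$ is denoted by $[B]$. If $B$ is compact, then $[B]$ is a Banach space with unit ball $B$. The symbol $\cong$ means ``is homeomorphic to'', and $\Omega=(\IR^\infty)^\w$.

\section{Uniform direct limits of discs}\label{s:udl}

Let $X_0\subset X_1\subset\cdots$ be a {\em tower} of uniform spaces, that is, each term is a uniform subspace of the next. Its {\em uniform direct limit} $\ulim X_n$ is the set $\bigcup_nX_n$ with the uniformity generated by all pseudometrics that are uniformly continuous on every $X_n$. Clearly, interleaved towers have the same limit. If all $X_n$ are locally compact, then $\ulim X_n$ has the topology of the topological direct limit \cite[Proposition 5.4]{BR10}.

For pointed spaces $(C_n,*)$, the {\em small box-product} $\cbox_{n\in\w}C_n$ consists of the sequences in $\prod_nC_n$ that eventually equal $*$, with the box topology. For locally convex spaces pointed at zero it is the locally convex direct sum.

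\begin{definition}[\cite{BR}]\label{d:comp}
Let $(C,*)$ be a pointed space. A subset $A$ of a uniform space $X$ is {\em $C$-complemented} if some homeomorphism $\gamma:A\times C\to X$ has the following properties:
\begin{enumerate}
\item $\gamma(A\times V)$ is a uniform neighborhood of $A$ whenever $V$ is a neighborhood of $*$;
\item $\gamma(a,c)\to a$ as $c\to *$, uniformly in $a\in A$.
\end{enumerate}
\end{definition}

The next result is the global case of \cite[Theorem 1.3]{BR}.

\begin{theorem}[Banakh--Repov\v s]\label{t:BR}
If each term $X_n$ of a tower of uniform spaces is $C_n$-complemented in $X_{n+1}$, then $\ulim X_n\cong X_0\times\cbox_{n\in\w}C_n$.
\end{theorem}

Subsets of locally convex spaces will carry the induced uniformity. The following two lemmas are variants of classical observations of Grothendieck and of Valdivia \cite{Va71}, respectively.

\begin{lemma}\label{l:disc}
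Let $B$ be a disc in a locally convex space $E$. If $B$ has a countable base at zero, then some operator from $E$ to a Fr\'echet space restricts to a uniform embedding of $\overline B$. In particular, $\overline B$ is metrizable.
\end{lemma}

\begin{proof}
Choose open discs $W_k\subset E$ such that the sets $B\cap W_k$ form a base at zero in $B$. Given a closed neighborhood $W$ of zero, find $k$ with $B\cap W_k\subset W$. Then $\overline B\cap W_k\subset W$. If $x,y\in\overline B$ and $x-y\in2W_k$, then $(x-y)/2\in\overline B\cap W_k$, and so $x-y\in2W$. Hence the gauges of the sets $W_k$ generate the uniformity of $\overline B$. The canonical operator into the product of the associated Banach spaces is as required.
\end{proof}

\begin{lemma}\label{l:barrel}
If a barrelled space $E$ is the union of discs $B_n$ with $2B_n\subset B_{n+1}$, then the identity $\ulim B_n\to E$ is a homeomorphism.
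\end{lemma}

\begin{proof}
Only the continuity of the inverse needs a proof. Let $p$ be a pseudometric on $E$ that is uniformly continuous on each $B_n$, and let $x\in B_m$ and $\e>0$. Choose a decreasing sequence of open discs $U_n\subset E$ such that $p(y,z)<2^{-n-1}\e$ whenever $y,z\in B_{n+1}$ and $y-z\in2U_n$. The set
$$N=U_m\cap\bigcap_{n>m}(B_{n-1}+U_n)$$
contains the closed disc $\overline{\frac12U_m}\cap\bigcap_{n>m}\overline{B_{n-1}+\frac12U_n}$. This disc is absorbing, because each point lies in all but finitely many $B_n$. So $N$ is a neighborhood of zero.

Let $y\in x+N$. Then $y\in B_n+U_n$ for all $n\ge m$. Choose $y_n\in B_n$ with $y-y_n\in U_n$ in such a way that $y_m=x$ and $y_n=y$ for large $n$. Since $y_{n+1}-y_n\in2U_n$, we get $p(x,y)\le\sum_{n\ge m}p(y_n,y_{n+1})<\e$.
\end{proof}

\section{Complemented subsets of convex sets}\label{s:comp}

In this section we show that a closed convex subset of a convex set becomes complemented once the larger set is multiplied by an interval. We need two known theorems. The first is due to Dobrowolski and Toru\'nczyk in the separable case and to Banakh and Cauty in general, see \cite{BC}.

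\begin{theorem}\label{t:convex}
A closed convex subset of a Fr\'echet space that is not locally compact is homeomorphic to an infinite-dimensional Hilbert space.
\end{theorem}

A map $f:M\to N$ is {\em shrinkable} if it has a section $g$ such that $g\circ f$ is homotopic to the identity by a homotopy that moves each point within its fiber. Such a map is a fine homotopy equivalence. So the following is a special case of the approximation theorem for fine homotopy equivalences, see \cite[\S3]{Fe} and \cite[Chapter 2]{Sa}.

\begin{theorem}\label{t:Ferry}
Let $H$ be an infinite-dimensional Hilbert space and $f:M\to N$ a shrinkable map between metric $H$-manifolds. For every map $\e:N\to(0,\infty)$ there is a homeomorphism $\tilde f:M\to N$ with $\dist(\tilde f(x),f(x))\le\e(f(x))$ for all $x\in M$.
\end{theorem}

\begin{proposition}\label{p:comp}
Let $A\subset Y$ be non-empty closed convex subsets of a Fr\'echet space $F$, and assume that $Y$ is not locally compact. Let $C$ be the closed unit ball, pointed at zero, of a Hilbert space $H\cong Y$. Then $A\times\{0\}$ is $C$-complemented in $Y\times\II$.
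\end{proposition}

\begin{proof}
Take seminorms $p_i$, $i\in\w$, generating the topology of $F$ and put $d(x,y)=\max_i\min\{2^{-i},p_i(x-y)\}$. This is an invariant metric with convex balls, bounded by $1$. Products will carry the maximum metric. We write $A_0$ for $A\times\{0\}$, both in $Y\times\II$ and in $A\times C$.

There is a retraction $r:Y\to A$ with
\begin{equation}\label{e:r}
d(y,r(y))\le2d(y,A)\quad\mbox{for all }y\in Y.
\end{equation}
Indeed, following Dugundji, take a locally finite partition of unity $(\lambda_a)_{a\in A}$ on $Y\setminus A$ subordinated to the open sets $\{y:d(y,a)<2d(y,A)\}$, and put $r(y)=\sum_a\lambda_a(y)a$ for $y\notin A$. Convexity of balls gives (\ref{e:r}), which implies continuity at the points of $A$.

We compare $A\times C$ and $Y\times\II$ through the auxiliary space $W=A\times Y\times\II$. Define maps $p:W\to A\times\II$ and $q:W\to Y\times\II$ by
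$$p(a,y,s)=\big(a,\max\{s,d(a,y)\}\big),\qquad q(a,y,s)=\big(y,\max\{s,d(a,r(y))\}\big).$$
Under either map the preimage of $A\times\{0\}$ is $\Delta=\{(a,a,0):a\in A\}$.

\begin{claim}
The maps $p$ and $q$ are shrinkable.
\end{claim}

\begin{proof}
The map $p$ has the section $(a,t)\mapsto(a,a,t)$. Given a point $(a,y,s)$, first raise $s$ linearly to $t=\max\{s,d(a,y)\}$ and then move $y$ linearly to $a$. The value of $p$ does not change, as balls are convex. The map $q$ has the section $(y,t)\mapsto(r(y),y,t)$. Here we raise $s$ to $\max\{s,d(a,r(y))\}$ and then move $a$ linearly to $r(y)$.
\end{proof}

The unit sphere $S$ of $H$ is a contractible $H$-manifold. Put $M=(W\setminus\Delta)\times S$ and define
$$P:M\to(A\times C)\setminus A_0,\qquad R:M\to(Y\times\II)\setminus A_0$$
by $P(w,e)=(a,te)$, where $(a,t)=p(w)$, and $R(w,e)=q(w)$. Both maps are shrinkable. The convex sets $W$, $A\times C$ and $Y\times\II$ have the same density as $Y$, so they are homeomorphic to $H$ by Theorem~\ref{t:convex}. Thus $P$ and $R$ are maps between $H$-manifolds.

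Apply Theorem~\ref{t:Ferry} with $\e=\frac12\dist(\cdot,A_0)$ to obtain homeomorphisms $\tilde P$ and $\tilde R$ approximating $P$ and $R$. (This kind of control is borrowed from \cite[Lemma 4.1]{BR}.) Let $\gamma:A\times C\to Y\times\II$ be the bijection that equals the identity on $A_0$ and $\tilde R\circ\tilde P^{-1}$ elsewhere.

\begin{claim}\label{cl:est}
For all $(b,c)\in A\times C$ we have
$$\tfrac19\|c\|\le\dist(\gamma(b,c),A_0)\le\dist\big(\gamma(b,c),(b,0)\big)\le10\|c\|.$$
\end{claim}

\begin{proof}
We may assume that $c\ne0$. Write $(b,c)=\tilde P(m)$ with $m=(a,y,s,e)$, and put
\begin{align*}
\alpha&=\dist(P(m),A_0)=\max\{s,d(a,y)\},\\
\beta&=\dist(R(m),A_0)=\max\{s,d(a,r(y)),d(y,A)\}.
\end{align*}
By (\ref{e:r}), $d(a,y)\le d(a,r(y))+2d(y,A)$ and $d(a,r(y))\le3d(a,y)$. Hence
$$\alpha\le3\beta\quad\mbox{and}\quad\beta\le\dist\big(R(m),(a,0)\big)\le3\alpha.$$
The choice of $\tilde P$ gives $\frac12\alpha\le\|c\|\le\frac32\alpha$ and $d(a,b)\le\frac12\alpha$. The point $\gamma(b,c)=\tilde R(m)$ is within $\frac12\beta$ of $R(m)$. So its distance to $A_0$ is at least $\frac12\beta\ge\frac16\alpha\ge\frac19\|c\|$, and its distance to $(b,0)$ is at most $\frac12\beta+3\alpha+\frac12\alpha\le5\alpha\le10\|c\|$.
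\end{proof}

Claim~\ref{cl:est} shows that $\gamma$ and $\gamma^{-1}$ are continuous at the points of $A_0$, so $\gamma$ is a homeomorphism. Its first inequality gives condition (1) of Definition~\ref{d:comp} and its last inequality gives condition (2).
\end{proof}

\section{Discs in $\sigma$-metrizable spaces}\label{s:sigma}

In this section we pass from arbitrary metrizable subsets to convex ones. A decreasing sequence of discs is called {\em null} if every neighborhood of zero contains one of its terms.

\begin{lemma}\label{l:null}
In a complete $\sigma$-metrizable locally convex space $E$, every null sequence of discs $(D_k)$ has a metrizable term.
\end{lemma}

\begin{proof}
The sets $P_k=2^{-k}\overline{D}_k$ satisfy $P_{k+1}+P_{k+1}\subset P_k$. They form a base at zero of a metrizable group topology $\tau$ on $E$, finer than the given topology. A $\tau$-Cauchy sequence converges in $E$, and then also in $\tau$, because the sets $P_k$ are closed in $E$. So $(E,\tau)$ is completely metrizable. By the Baire theorem, one of the countably many closed metrizable sets covering $E$ contains a translate of some $P_k$. Then $D_k$ is metrizable.
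\end{proof}

The induction in the next proof adapts the device used by Wengenroth \cite{We96} to obtain increasing sequences of neighborhoods in LF-spaces.

\begin{lemma}\label{l:incr}
Let $E$ be a complete $\sigma$-metrizable locally convex space, and for each $n\in\w$ let $(D_{n,k})_{k\in\w}$ be a null sequence of discs in $E$. If $E=\bigcup_n\bigcap_k[D_{n,k}]$, then $E$ is the union of an increasing sequence of metrizable discs.
\end{lemma}

\begin{proof}
Put $V_0=\{0\}$ and assume that a metrizable disc $V_n$ has been constructed. Choose open discs $W_k\subset E$ with $2W_{k+1}\subset W_k$ such that the sets $V_n\cap W_k$ form a base at zero in $V_n$. The discs $(V_n\cap W_k)+D_{n,k}$ form a null sequence. By Lemma~\ref{l:null} we can fix $k$ for which this disc is metrizable. Take $l\ge k$ with $D_{n,l}\subset W_{k+1}$ and put $V_{n+1}=V_n+D_{n,l}$. Then
$$V_{n+1}\cap W_{k+1}\subset(V_n\cap W_k)+D_{n,k}.$$
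Hence $V_{n+1}$ has a countable base at zero, and it is metrizable by Lemma~\ref{l:disc}.

By the hypothesis, $E=\bigcup_n[V_n]$. So the discs $nV_n$ are as required.
\end{proof}

\section{Proof of Theorem~\ref{t:LF} and Corollary~\ref{c:LF}}\label{s:pfLF}

\begin{proof}[Proof of Theorem~\ref{t:LF}]
The implication $(1)\Rightarrow(2)$ holds because $Q\times\IR^\infty\subset\IR^\w\times\IR^\infty$.

In a strict LF-space the steps are closed and every compact set lies in a step. So (2) implies that $E$ is the union of closed metrizable sets $F_n\ni0$ such that each compact subset of $E$ lies in some $F_n$. In particular, $(2)\Rightarrow(4)$.

$(2)\Rightarrow(3)$. Let $D_{n,k}$, $k\in\w$, be the absolutely convex hulls of the members of a decreasing base at zero in $F_n$. By local convexity they form a null sequence. For every $x\in E$ the segment from $0$ to $x$ lies in some $F_n$, and then $x\in\bigcap_k[D_{n,k}]$. Now apply Lemma~\ref{l:incr}.

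$(4)\Rightarrow(3)$ for $E=\lclim E_n$. Apply Lemma~\ref{l:incr} to decreasing bases of discs at zero in the spaces $E_n$.

$(3)\Rightarrow(1)$. Let $(B_n)$ be the given sequence. By Lemma~\ref{l:disc} we may replace $B_n$ with $2^n\overline B_n$. So we assume that the discs $B_n$ are complete and metrizable, and that $2B_n\subset B_{n+1}$. By Lemma~\ref{l:barrel}, $E$ has the topology of $\ulim B_n$. There are three cases.
\smallskip

I. Some $B_n$ spans $E$. Then $B_n$ is a barrel, hence a metrizable neighborhood of zero, and $E$ is a Fr\'echet space.
\smallskip

II. No $B_n$ spans $E$ and all $B_n$ are locally compact. Then $E$ is infinite-dimensional and is the topological direct limit of the sets $B_n$. Each $B_n$ is connected, locally compact and metrizable, hence $\sigma$-compact. It follows that $E$ is the topological direct limit of a sequence of metrizable compacta, and Theorem~\ref{t:Ba}(1) applies.
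\smallskip

III. No $B_n$ spans $E$ and some $B_n$ is not locally compact. Passing to a subsequence, we may assume that no $B_n$ is locally compact and that there are vectors $v_n\notin[B_n]$ with
$$B_n\subset X_n:=B_n+\II v_n\subset B_{n+1}.$$
Then $E$ has the topology of $\ulim X_n$.

The affine bijection $B_n\times\II\to X_n$, $(b,t)\mapsto b+tv_n$, is a uniform homeomorphism. Indeed, for $\e>0$ the set $2B_n+\{tv_n:\e\le|t|\le1\}$ is closed and does not contain zero. Hence $t$, and therefore also $b$, is a uniformly continuous function of $b+tv_n$.

Thus $X_n$ is a complete convex subset of $B_{n+1}$, and the pair $(X_{n+1},X_n)$ is uniformly homeomorphic to $(B_{n+1}\times\II,X_n\times\{0\})$. By Lemma~\ref{l:disc} we may regard $X_n\subset B_{n+1}$ as closed convex subsets of a Fr\'echet space. Proposition~\ref{p:comp} shows that $X_n$ is $C_n$-complemented in $X_{n+1}$, where $C_n$ is the closed unit ball of an infinite-dimensional Hilbert space $H_n$.

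By Theorem~\ref{t:convex} and the homogeneity of $H_n$, the pointed spaces $(C_n,0)$ and $(H_n,0)$ are homeomorphic. The same theorem shows that $X_0$ is homeomorphic to a Hilbert space $H$. Now Theorem~\ref{t:BR} yields
$$E\cong X_0\times\cbox_{n\in\w}C_n\cong H\times\bigoplus_{n\in\w}H_n,$$
which is a strict LF-space.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:LF}]
(1) We use Wengenroth's theorem, see \cite{We96} and \cite[Chapter 6]{We}. It says that $E=\lclim E_n$ is sequentially retractive if and only if there is an increasing sequence of absolutely convex neighborhoods $U_n\subset E_n$ of zero such that on each $U_n$ the topology of $E$ agrees with that of some $E_m$, $m\ge n$. Moreover, such a space $E$ is complete. The discs $nU_n$ satisfy condition (3) of Theorem~\ref{t:LF}.

(2) A DF-space with metrizable bounded sets is quasibarrelled, by a theorem of Grothendieck \cite[\S29.3]{Ko}. If it is complete, then it is barrelled, and a fundamental sequence of bounded discs satisfies condition (3). For the converse, apply Lemma~\ref{l:null} to the sequence $(2^{-k}B)$, where $B$ is a bounded disc.
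\end{proof}

\begin{remark}
For $1<p\le\infty$ consider the LF-space $E=\bigcup_{1\le q<p}l_q$. If $q<r<p$, then $\|x\|_r\le\|x\|_q^{q/r}\|x\|_\infty^{1-q/r}$. So $l_r$, $E$ and $l_\infty$ induce the same topology on the unit ball of $l_q$, and $E$ is sequentially retractive. By the Baire theorem, the separable space $E$ is neither a Fr\'echet space nor $\sigma$-compact. Hence $E\cong l_2\times\IR^\infty$.
\end{remark}

\section{PLS-spaces}\label{s:PLS}

Here we list the facts from functional analysis that are used in the rest of the paper. The first two can be found in \cite[\S24]{MV}.

\begin{itemize}
\item {\em Factorization Theorem.} Let $F_k$, $k\in\w$, be Fr\'echet spaces continuously included in a locally convex space $Y$. An operator from a Fr\'echet space to $Y$ with range in $\bigcup_kF_k$ acts continuously into some $F_k$.
\item {\em Open Mapping Theorem.} An operator from an LF-space or a PLS-space onto an ultrabornological space is open.
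\item {\em Bartle--Graves Theorem} (see \cite{BP}). A surjective operator between Banach spaces has a continuous right inverse that sends zero to zero.
\end{itemize}

A DFS-space $Y$ is complete and has a {\em defining sequence} $(K_k)_{k\in\w}$. By this we mean a sequence of compact metrizable discs such that $2K_k\subset K_{k+1}$, each $K_k$ is compact in the Banach space $[K_{k+1}]$, each bounded set lies in some $K_k$, and $Y$ is the topological direct limit of the sets $K_k$. Closed subspaces and Hausdorff quotients of $Y$ are DFS-spaces, and each compact subset of a quotient lies in the image of some $K_k$. For these facts see \cite{Fl}.

Let $X$ be the projective limit of a spectrum $X_0\leftarrow X_1\leftarrow\cdots$ of DFS-spaces. We use the same symbol $\rho_n$ for the canonical operators into $X_n$ from $X$ and from the spaces $X_m$, $m\ge n$. Replacing $X_n$ by the closure of $\rho_n(X)$, we shall always assume that the spectrum is {\em reduced}, that is, $\rho_n(X)$ is dense in $X_n$. The space $X$ is the kernel of the operator
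$$\Psi:\prod_{n\in\w}X_n\to\prod_{n\in\w}X_n,\qquad\Psi\big((x_n)_n\big)=(x_n-\rho_nx_{n+1})_n.$$
In particular, $X$ is complete. It has a countable network, so it is separable.

The following theorem combines results of Palamodov, Retakh, Vogt and Wengenroth, see \cite[\S\S3.2, 3.3]{We}. Condition (3) is usually written as $\mathrm{Proj}^1=0$. Condition (4) is usually stated for bounded Banach discs, which we have replaced by their closures.

\begin{theorem}\label{t:proj}
For a reduced spectrum $(X_n)$ of DFS-spaces with limit $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is barrelled;
\item $X$ is ultrabornological;
\item $\Psi$ is surjective;
\item there are compact discs $B_n\subset X_n$ with $\rho_n(B_{n+1})\subset B_n$ such that for each $n$ some $m\ge n$ satisfies $\rho_n(X_m)\subset\rho_n(X_k)+B_n$ for all $k\ge m$.
\end{enumerate}
\end{theorem}

If these conditions hold, then after passing to a subsequence we have
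\begin{equation}\label{e:RP}
\rho_n(B_{n+1})\subset B_n\quad\mbox{and}\quad\rho_n(X_{n+1})\subset\rho_n(X_{n+2})+B_n\quad\mbox{for all }n\in\w.
\end{equation}
A reduced spectrum of DFS-spaces with compact discs satisfying (\ref{e:RP}) will be called {\em normalized}.

\section{Continuous liftings}\label{s:lift}

In this section we show that the decomposition in (\ref{e:RP}) can be made continuously. This allows us to run the classical Mittag-Leffler procedure with continuous dependence on the data.

\begin{lemma}\label{l:lift}
Let $R:Y\to W$ and $S:Z\to W$ be operators between DFS-spaces, and let $B\subset W$ be a compact disc with $R(Y)\subset S(Z)+B$. Then for every $\e>0$ there is a map $a:Y\to Z$ such that $Ry-Sa(y)\in\e B$ for all $y\in Y$.
\end{lemma}

\begin{proof}
By linearity, $R(Y)\subset S(Z)+\delta B$ for every $\delta>0$. Let $(K_k)$ and $(L_l)$ be defining sequences of $Y$ and $Z$.

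\begin{claim}
For every $k\in\w$ there is a map $b_k:K_k\to Z$ such that $b_k(0)=0$ and $Ry-Sb_k(y)\in2^{-k}\e B$ for all $y\in K_k$.
\end{claim}

\begin{proof}
Put $\delta=2^{-k}\e$. Give $V_l=S([L_l])+[B]$ the quotient norm from $[L_l]\times[B]$. These are Banach spaces, continuously included in $W$, and they cover $R(Y)$. By the Factorization Theorem, $R$ acts continuously from $[K_{k+1}]$ into some $V_l$. The Bartle--Graves Theorem gives maps $u:[K_{k+1}]\to[L_l]$ and $v:[K_{k+1}]\to[B]$, vanishing at zero, such that $R=S\circ u+v$ on $[K_{k+1}]$.

Given $y_0\in K_k$, choose $z_0\in Z$ with $Ry_0-Sz_0\in\frac\delta4B$. The topologies of $Y$ and $[K_{k+1}]$ agree on $K_k$. So the function $y\mapsto z_0+u(y-y_0)$ is continuous on $K_k$, and
$$Ry-S\big(z_0+u(y-y_0)\big)=(Ry_0-Sz_0)+v(y-y_0)\in\tfrac\delta2B$$
for all $y$ in a neighborhood of $y_0$ in $K_k$. Gluing finitely many such functions by a partition of unity, we get a map $b:K_k\to Z$ with $Ry-Sb(y)\in\frac\delta2B$ for all $y\in K_k$. Put $b_k=b-b(0)$.
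\end{proof}

The space $Y$ is $\sigma$-compact and hence normal. Each $K_k$ is a compact absolute retract, by Dugundji's theorem. So there are retractions $r_k:Y\to K_k$. Put $r_{-1}=0$ and $c_k=r_k-r_{k-1}:Y\to K_{k+1}$. On $K_j$ the maps $c_k$ with $k>j$ vanish, and $\sum_{k\le j}c_k$ is the identity. Therefore the function $a=\sum_{k\in\w}b_{k+1}\circ c_k$ is continuous on each $K_j$, hence on $Y$. Finally,
$$Ry-Sa(y)=\sum_{k\in\w}\big(Rc_k(y)-Sb_{k+1}(c_k(y))\big)\in\e B,$$
since the sum is finite and its $k$th term lies in $2^{-k-1}\e B$.
\end{proof}

Taking $B=\{0\}$ and the identity operator for $R$, we obtain the following special case, for which we claim no novelty (compare \cite{Ba}).

\begin{corollary}\label{c:DFS}
A surjective operator between DFS-spaces has a continuous right inverse.
\end{corollary}

\begin{lemma}\label{l:ML}
Let $(X_n)$ be a normalized spectrum with limit $X$. Then
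\begin{enumerate}
\item for every $n$ there is a map $g_n:X_{n+1}\to X$ such that $\rho_ny-\rho_ng_n(y)\in2^{-n}B_n$ for all $y\in X_{n+1}$;
\item the operator $\Psi$ has a continuous right inverse.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{l:lift} there are maps $a_k:X_{k+1}\to X_{k+2}$ with $\rho_ky-\rho_ka_k(y)\in2^{-k-1}B_k$. For $y\in X_{n+1}$ put $y_{n+1}=y$ and $y_{k+2}=a_k(y_{k+1})$ for $k\ge n$. Then
$$\rho_jy_{k+1}-\rho_jy_{k+2}\in2^{-k-1}B_j\quad\mbox{for all }k\ge\max\{j,n\}.$$
So for each $j$ the sequence $(\rho_jy_k)_k$ converges in $X_j$, uniformly in $y$. The limits form a point $g_n(y)\in X$ that depends continuously on $y$. Summing the displayed relations with $j=n$ gives the required inclusion.

(2) Define $h_k:X_{k+1}\to2^{-k}B_k$ by $h_k(y)=\rho_ky-\rho_kg_k(y)$. For $y=(y_n)\in\prod_nX_n$ put
$$x_n=y_n-\sum_{k<n}\rho_ng_k(y_{k+1})+\sum_{k\ge n}\rho_nh_k(y_{k+1}).$$
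The $k$th term of the last series lies in $2^{-k}B_n$. So the series converges uniformly and $x_n$ depends continuously on $y$. Moreover,
$$x_n-\rho_nx_{n+1}=y_n-\rho_ny_{n+1}+\rho_ng_n(y_{n+1})+h_n(y_{n+1})=y_n,$$
as required.
\end{proof}

\begin{proposition}\label{p:absorb}
If $X$ is a barrelled PLS-space, then $X\times\Omega\cong\Omega$.
\end{proposition}

\begin{proof}
Represent $X$ by a normalized spectrum $(X_n)$, put $P=\prod_nX_n$, and let $s$ be a continuous right inverse of $\Psi$. Then $(x,y)\mapsto x+s(y)$ is a homeomorphism $X\times P\to P$.

Since $\IR^\infty\cong\IR\times\IR^\infty$, we have $\Omega\cong\IR^\w\times\Omega$. By Theorem~\ref{t:convex}, $Q\times\IR^\w\cong\IR^\w$. By Theorem~\ref{t:Ba}(1), each $X_n$ is homeomorphic to a Euclidean space, to $\IR^\infty$, or to $Q\times\IR^\infty$. In every case $X_n\times\Omega\cong\Omega$. As $\Omega\cong\Omega^\w$, it follows that $P\times\Omega\cong\prod_n(X_n\times\Omega)\cong\Omega$. Hence
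$X\times\Omega\cong X\times P\times\Omega\cong P\times\Omega\cong\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:BG}]
Let $T:X\to Y$ be a surjective operator between barrelled PLS-spaces, with kernel $Z$. By Theorem~\ref{t:proj} and the Open Mapping Theorem we may identify $Y$ with $X/Z$. Let $(X_n)$ be a reduced spectrum for $X$, let $Z_n$ be the closure of $\rho_n(Z)$ in $X_n$, and put $Y_n=X_n/Z_n$. Since $Z$ is closed, it is the limit of the reduced spectrum $(Z_n)$.

The canonical operator $Y\to\varprojlim Y_n$ is injective and has dense range. It is an embedding: if $U\subset X_n$ is an open disc and $\rho_nx\in U+Z_n$, then $x\in\rho_n^{-1}(2U)+Z$. As $Y$ is complete, we get $Y=\varprojlim Y_n$.

Next, $\Psi$ maps $\prod_nZ_n$ onto itself. Indeed, given $z\in\prod_nZ_n$, use Theorem~\ref{t:proj} to find $(x_n)\in\prod_nX_n$ with $\Psi((x_n))=z$. The cosets $x_n+Z_n$ form a point of $Y$. So there is $x\in X$ with $x_n-\rho_nx\in Z_n$ for all $n$, and $\Psi$ sends $(x_n-\rho_nx)_n$ to $z$.

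By Theorem~\ref{t:proj} we can pass to a subsequence of all three spectra and assume that $(Z_n)$ is normalized. Lemma~\ref{l:ML} gives a continuous right inverse $\sigma:\prod_nZ_n\to\prod_nZ_n$ of $\Psi$. Corollary~\ref{c:DFS} gives continuous right inverses $s_n:Y_n\to X_n$ of the quotient operators. For $y=(y_n)\in Y$ put $s(y)=(s_n(y_n))_n$. Then $\Psi s(y)\in\prod_nZ_n$. The point $s(y)-\sigma(\Psi s(y))$ lies in $\ker\Psi=X$, depends continuously on $y$, and is sent to $y$ by $T$.
\end{proof}

\section{Splitting off the factor $(\IR^\infty)^\w$}\label{s:factor}

A subset of a DFS-space will be called {\em thin} if it lies in the span of a compact disc. A subset $A$ of the limit $X$ of a spectrum $(X_n)$ is {\em thin} if every $\rho_n(A)$ is thin in $X_n$. Compact sets are thin, and so are sums of two thin sets.

The next proof is a nonlinear analogue of the triangular construction by which Eidelheit mapped a non-normable Fr\'echet space onto $\IR^\w$.

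\begin{proposition}\label{p:factor}
Let $X$ be the limit of a spectrum $(X_n)$ of DFS-spaces, and let $B_n\subset X_n$ be compact discs with $\rho_n(B_{n+1})\subset B_n$. If none of the subspaces
$$G_n=\{x\in X:\rho_nx\in[B_n]\}$$
is thin, then $X\cong Z\times\Omega$ for some space $Z$.
\end{proposition}

\begin{proof}
For each $n$ there is $m$ such that $\rho_m(G_n)$ is not thin, and necessarily $m>n$. Passing to a subsequence, we assume that $\rho_{n+1}(G_n)$ is not thin for any $n$. Fix defining sequences $(K_{n,k})_{k\in\w}$ of the spaces $X_n$ with $B_n\subset K_{n,0}$.

\begin{claim}\label{cl:u}
There are vectors $u_{n,k}\in G_n$ and closed linear subspaces $N_n\subset X_{n+1}$, $n,k\in\w$, such that
\begin{enumerate}
\item[(a)] $\rho_{n+1}u_{m,l}\in N_n$ whenever $m>n$ and $l\in\w$;
\item[(b)] $\rho_{n+1}u_{n,k}\notin N_n+[K_{n+1,k}]$.
\end{enumerate}
\end{claim}

\begin{proof}
We construct the vectors together with continuous linear functionals $f_{n,k,j}$ on $X_{n+1}$, $j\in\w$, such that
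\begin{gather*}
f_{n,k,j}(\rho_{n+1}u_{n,k})=1,\qquad|f_{n,k,j}|\le2^{-j}\mbox{ on }K_{n+1,k},\\
f_{n,k,j}(\rho_{n+1}u_{m,l})=0\mbox{ whenever }m>n.
\end{gather*}
Then the subspaces $N_n=\bigcap_{k,j}\ker f_{n,k,j}$ satisfy (a) and (b). List all the objects to be chosen in one sequence, in which $u_{n,k}$ precedes every $f_{n,k,j}$, and choose them in this order.

Suppose that $u_{n,k}$ is next. The vectors of $G_n$ annihilated by all previously chosen functionals (composed with the projections) form a subspace $G$ of finite codimension. So $\rho_{n+1}(G)$ is not thin, and we can pick $u_{n,k}\in G$ with $\rho_{n+1}u_{n,k}\notin[K_{n+1,k}]$.

Suppose that $f_{n,k,j}$ is next. Let $V$ be the span of the vectors $\rho_{n+1}u_{m,l}$, where $m>n$ and $u_{m,l}$ has already been chosen. This is a finite-dimensional subspace of $[B_{n+1}]$. The disc $V+2^jK_{n+1,k}$ is closed and lies in $[K_{n+1,k}]$, so it does not contain $\rho_{n+1}u_{n,k}$. The Hahn--Banach theorem gives a functional that equals $1$ at this point and is bounded by $1$ in absolute value on the disc. It vanishes on $V$, and we take it for $f_{n,k,j}$.
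\end{proof}

\begin{claim}\label{cl:T}
There are maps $T_n:X\to\IR^\infty$ and $\sigma_n:\IR^\infty\to X$, $n\in\w$, such that for all $x\in X$ and $t\in\IR^\infty$
\begin{enumerate}
\item[(i)] $\rho_n\sigma_n(t)\in2^{-n}B_n$;
\item[(ii)] $T_n(x\pm\sigma_n(t))=T_n(x)\pm t$;
\item[(iii)] $T_n(x\pm\sigma_m(t))=T_n(x)$ whenever $m>n$.
\end{enumerate}
\end{claim}

\begin{proof}
Fix $n$. Let $Y=X_{n+1}/N_n$, let $\pi:X\to Y$ be the canonical operator, and let $M_k$ be the image of $K_{n+1,k}$ in $Y$. By Claim~\ref{cl:u}(b) we can choose $k_0<k_1<\cdots$ so that the vectors $w_i=\pi u_{n,k_i}$ satisfy $w_i\in[M_{k_{i+1}}]\setminus[M_{k_i}]$. They are linearly independent, and their span $L$ meets $[M_{k_i}]$ exactly in the span of $w_0,\dots,w_{i-1}$.

The space $Y$ is a $k$-space and each of its compact subsets lies in some $M_k$. It follows that $L$ is closed in $Y$ and that $L$ is a $k$-space whose compact subsets span finite-dimensional subspaces. In particular, every linear function $L\to\IR^\infty$ is continuous. By Corollary~\ref{c:DFS}, the quotient operator $Y\to Y/L$ has a continuous right inverse $s$. The map $\theta:Y\to L$, $\theta(y)=y-s(y+L)$, satisfies $\theta(y+w)=\theta(y)+w$ for all $w\in L$.

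Re-index the vectors $u_{n,k_i}$ by $\w\times\w$ and multiply them by small positive numbers. We obtain vectors $e_{i,j}\in X$ such that $\rho_ne_{i,j}\in2^{-n-i-j-2}B_n$ and the vectors $\pi e_{i,j}$ form an algebraic basis of $L$. Let $\lambda:L\to\IR^\infty$ be the operator sending $\pi e_{i,j}$ to the $i$th unit vector. For $j\in\w$ and $\tau\in\IR$ put
$$\varphi_j(\tau)=\mathrm{sgn}(\tau)\cdot\min\{1,\max\{0,|\tau|-j\}\}.$$
These functions are continuous, $|\varphi_j|\le1$, $\varphi_j$ vanishes on $[-j,j]$, and $\sum_j\varphi_j(\tau)=\tau$. Define
$$T_n=\lambda\circ\theta\circ\pi,\qquad\sigma_n\big((\tau_i)_{i\in\w}\big)=\sum_{i,j\in\w}\varphi_j(\tau_i)e_{i,j}.$$
On each compact subset of $\IR^\infty$ only finitely many terms of this sum are non-zero, so $\sigma_n$ is continuous. Property (i) follows from the choice of $e_{i,j}$. Property (ii) holds because $\pi\sigma_n(t)\in L$ and $\lambda\pi\sigma_n(t)=t$. For $m>n$ the values of $\sigma_m$ lie in the span of the vectors $u_{m,l}$. By Claim~\ref{cl:u}(a), $\pi$ vanishes on this span, which gives (iii).
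\end{proof}

By (i), $\rho_j\sigma_n(t)\in2^{-n}B_j$ for $n\ge j$. Hence the series $\sum_n\sigma_n(t_n)$ converges in $X$, uniformly in $(t_n)\in\Omega$. Put $Z=\bigcap_nT_n^{-1}(0)$ and consider the map
$$\Phi:Z\times\Omega\to X,\qquad\Phi\big(z,(t_n)\big)=z+\sum_{n\in\w}\sigma_n(t_n).$$
To invert it, take $x\in X$ and define recursively
$$x_0=x,\qquad t_n(x)=T_n(x_n),\qquad x_{n+1}=x_n-\sigma_n(t_n(x)).$$
The points $t_n(x)$ and $z(x)=\lim_nx_n$ depend continuously on $x$. By (ii) and (iii), $T_n(x_m)=0$ for $m>n$, so $z(x)\in Z$. Clearly, $\Phi\big(z(x),(t_n(x))\big)=x$.

Conversely, let $x=\Phi(z,(t_n))$. By (ii), (iii) and the continuity of $T_n$,
$$T_n\Big(z+\sum_{m\ge n}\sigma_m(t_m)\Big)=T_n(z)+t_n=t_n.$$
By induction, $x_n=z+\sum_{m\ge n}\sigma_m(t_m)$ and $t_n(x)=t_n$ for all $n$, and so $z(x)=z$. Thus $\Phi$ is a homeomorphism.
\end{proof}

\section{Proof of Theorem~\ref{t:PLS} and Corollary~\ref{c:A}}\label{s:pfPLS}

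\begin{proof}[Proof of Theorem~\ref{t:PLS}]
First we check that the five spaces are distinct. Only $l_2$ is metrizable. Only $\IR^\infty$ and $Q\times\IR^\infty$ are $\sigma$-compact, and $\IR^\infty$ contains no Hilbert cube. The space $l_2\times\IR^\infty$ is $\sigma$-metrizable. The space $\Omega$ is not, by Lemma~\ref{l:null} applied to the subspaces $\{(t_n)\in\Omega:t_0=\dots=t_k=0\}$.

Represent $X$ by a normalized spectrum $(X_n)$ with discs $B_n$, and fix defining sequences $(K_{n,k})_{k\in\w}$ of the spaces $X_n$. For $\alpha\in\w^\w$ put
$$F_\alpha=\{x\in X:\rho_nx\in[K_{n,\alpha(n)}]\mbox{ for all }n\in\w\}.$$
As a closed subspace of $\prod_n[K_{n,\alpha(n)}]$, this is a Fr\'echet space. It is continuously included in $X$ and in $F_\beta$ for $\beta\ge\alpha$. A subset of $X$ is thin exactly when it lies in some $F_\alpha$. There are two cases.
\smallskip

I. $X=\lclim E_k$ is an LF-space. Let $(x_j)$ be a null sequence in $X$. For each $n$ the sequence $(\rho_nx_j)_j$ lies in some $K_{n,k}$, so it tends to zero in $[K_{n,k+1}]$. Hence $(x_j)$ is a null sequence in some $F_\alpha$, and by the Factorization Theorem, in some $E_k$. Thus $X$ is sequentially retractive. Since $X$ is separable and infinite-dimensional, Corollary~\ref{c:LF}(1) and Mankiewicz's theorem show that $X$ is homeomorphic to one of the first four spaces.
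\smallskip

II. $X$ is not an LF-space. We claim that no subspace $G_n=\{x\in X:\rho_nx\in[B_n]\}$ is thin. Suppose that $G_n$ is thin. For the map $g_n$ of Lemma~\ref{l:ML} we have $x-g_n(\rho_{n+1}x)\in G_n$ for all $x\in X$. So
$$X=\bigcup_{k\in\w}\big(g_n(K_{n+1,k})+G_n\big)$$
is a countable union of thin sets, and $X=\bigcup_kF_{\alpha_k}$ for some $\alpha_0\le\alpha_1\le\cdots$. By Theorem~\ref{t:proj} and the Open Mapping Theorem, the identity operator $\lclim F_{\alpha_k}\to X$ is an isomorphism. This contradicts our assumption.

Now Proposition~\ref{p:factor} gives $X\cong Z\times\Omega$. We finish by the decomposition argument of Bessaga and Pe\l czy\'nski (see \cite{BP}), using Proposition~\ref{p:absorb} in the last step:
\[X\cong Z\times\Omega\cong Z\times\Omega\times\Omega\cong X\times\Omega\cong\Omega.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:A}]
The space $\mathcal A(U)$ is the projective limit of the DFS-spaces of analytic germs on compact sets exhausting $U$. It is ultrabornological, hence barrelled, by Martineau's theorem \cite{Mar}. It remains to show that it is not an LF-space.

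Suppose that $\mathcal A(U)=\lclim E_n$. Choose distinct points $a_n\in U$ with no accumulation point in $U$. Apply the Factorization Theorem to the operator from $E_n$ to the space of germs at $a_n$. It gives $r_n>0$ such that the germ at $a_n$ of every $f\in E_n$ extends holomorphically to the complex ball of radius $r_n$ about $a_n$. For $x\in U$ let $\eta(x)>0$ be the distance from $x$ to $\{a_n:n\in\w\}\setminus\{x\}$. Choose $0<\delta_n<\min\{r_n,\eta(a_n)/3\}$ and put
$$f(x)=\sum_{n\in\w}\frac{2^{-n}}{|x-a_n|^2+\delta_n^2}.$$
On the complex ball of radius $\eta(x)/3$ about $x$, the complexified denominators of the terms with $a_n\ne x$ have real part at least $\frac49\eta(x)^2-\frac19\eta(x)^2$. So the sum of these terms is holomorphic on that ball. Hence $f\in\mathcal A(U)$. Moreover, for a unit vector $e\in\IR^d$ the function $\zeta\mapsto f(a_n+\zeta e)$ extends meromorphically to $|\zeta|<\eta(a_n)/3$, with a pole at $\zeta=i\delta_n$. Since $\delta_n<r_n$, we get $f\notin E_n$ for all $n$, a contradiction.

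The space $\mathcal O_M$ is complete and bornological \cite{Gr}, hence barrelled. By \cite{Va81} it is isomorphic to $s\widehat\otimes_\pi s'$, the space of matrices $x=(x_{ij})_{i,j\ge1}$ such that
$$\forall m\;\exists N\quad\sup_{i,j}i^mj^{-N}|x_{ij}|<\infty.$$
Using the equivalent system of weights $i^{m+1/N}j^{-N}$, we see that this is a PLS-space. Suppose that it is an LF-space $\lclim E_n$. By the Baire theorem, for each $n$ there is $N_n\in\w$ such that $\sup_{i,j}i^{n+1}j^{-N_n}|x_{ij}|<\infty$ for all $x\in E_n$. Let $x_{ij}$ be the sum of the numbers $2^{-n}i^{-n}$ over all $n$ with $i=j^{N_n+1}$. For fixed $m$, the terms with $n\ge m$ contribute at most $2$ to $i^mx_{ij}$, and the remaining terms contribute at most a polynomial in $j$. So $x$ belongs to the space. But $i^{n+1}j^{-N_n}x_{ij}\ge2^{-n}j$ for $i=j^{N_n+1}$. Thus $x$ lies in no $E_n$, a contradiction.

By Theorem~\ref{t:PLS}, both spaces are homeomorphic to $\Omega$, and $\Omega\cong\mathcal D'$ by Theorem~\ref{t:Ba}(2).
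\end{proof}

\end{document}
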